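\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\proj}[1]{{\mathbf P}^{#1}}

\begin{document}

\title[Implicitization by division]{Moving quadrics for surfaces with
base points via polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\proj{3}$ be the surface parametrized by a generically
one-to-one rational map from $\proj{1}\times\proj{1}$. Adkins, Hoffman
and Wang showed that, under certain conditions on the base points, the
equation of $S$ is the determinant of a matrix of moving planes and
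moving quadrics. This paper gives a short proof of their theorem. Apart
from the classical formula for the degree of $S$, it uses only division
of polynomials in two variables and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The method of moving surfaces, introduced by Sederberg and Chen
\cite{SC}, writes the equation of a rational surface as a determinant
whose rows are syzygies. An account of its early development can be
found in the survey of Cox \cite{C1}.

We are concerned here with rational maps
\[
\phi=[a_0,\,a_1,\,a_2,\,a_3]:\proj{1}\times\proj{1}\dashrightarrow\proj{3}.
\]
The $a_i$ belong to $R_{m,n}$, the space of forms in $R=\C[s,u,t,v]$ of
degree $m\ge1$ in $s,u$ and degree $n\ge 1$ in $t,v$. They generate an
ideal $I\subset R$, and the points of the scheme
$\V(I)\subset\proj{1}\times\proj{1}$ are the \emph{base points}. We
suppose that the closure of the image is a surface $S$, and we want to
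find its irreducible equation $F\in\C[x_0,x_1,x_2,x_3]$.

\begin{Def}
A \emph{moving plane} is a linear form, and a \emph{moving quadric} is a
quadratic form, in $x_0,\dots,x_3$ with coefficients in $R_{m-1,n-1}$.
Such a form $G$ \emph{follows} $\phi$ if $G(a_0,\dots,a_3)=0$ in $R$. We
write $\mc{P}$ and $\mc{Q}$ for the vector spaces of moving planes and of
moving quadrics that follow $\phi$.
\end{Def}

Expansion in the $mn$ monomials of $R_{m-1,n-1}$ turns a moving plane or
quadric into a row of $mn$ forms in the $x_i$. Let $N$ be an
$mn\times mn$ matrix with rows in $\mc{P}\cup\mc{Q}$. Then
$N(a_0,\dots,a_3)$ annihilates the column of monomials, so the
determinant $|N|$ vanishes on $S$. In other words,
\begin{equation}\label{E:divides}
F \text{ divides } |N|.
\end{equation}
The problem is to find rows for which $|N|$ is nonzero and has the same
degree as $F$. Cox, Goldman and Zhang \cite{CGZ} solved it as follows
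when base points are absent.

\begin{thm}
If $\phi$ is generically one-to-one, $\V(I)=\emptyset$ and $\mc{P}=0$,
then $\dim\mc{Q}=mn$, and the determinant of a basis of $\mc{Q}$ is a
nonzero constant multiple of $F$.
\end{thm}

Even this case was proved with sheaf cohomology, or alternatively with a
resultant identity of D'Andrea \cite{D}; see \cite[Section 3]{C}. Base
points were treated by Bus\'e, Cox and D'Andrea \cite{BCD} for maps from
$\proj{2}$, and by Adkins, Hoffman and Wang \cite{AHW} for maps from
$\proj{1}\times\proj{1}$. The main theorem of \cite{AHW} says that, for
suitable base points of total multiplicity $k$, one obtains $F$ from $k$
moving planes and $mn-k$ moving quadrics. Most of its proof goes into
showing that $\dim\mc{Q}=mn+3k$. The lower bound uses the bigraded
regularity of $I$ and of the saturation of $I^2$, and the upper bound
uses a theorem of Hoffman and Wang \cite{HW} on Koszul syzygies.

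Bus\'e and Chen \cite{BC} later recovered and generalized this theorem by
means of approximation complexes, local cohomology and spectral
sequences. Chen and Wang \cite{CW} have extended that approach to toric
varieties and to arbitrary base points on surfaces. Closest in aim to the
present paper is the work of Lai, Chen, Shi and Gao \cite{LCSG}, which
offers an elementary and constructive alternative to \cite{BC}. We have
seen only its abstract, and so make no detailed comparison with it.

Our purpose is to prove the theorem of \cite{AHW} (Theorem~\ref{T:main}
below) without regularity, cohomology, resultants or free resolutions. We
construct the moving quadrics first and count them afterwards. In the
affine ring $\C[s,t]$ the required quadratic relations exist for a
trivial reason, but their degrees are too large. Division by $a_0$ and
$a_1$ lowers the degrees, and the point of the proof is that it changes
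the coefficients only by elements of the ideal of the base points. The
equality $\dim\mc{Q}=mn+3k$ then follows from Cramer's rule.

Several ingredients are borrowed. The two lemmas of
Section~\ref{S:division} are bigraded versions of the classical arguments
for the theorems of Max Noether and B\'ezout
\cite[Sections 5.3 and 5.5]{F1}. The device of proving that the
determinant is nonzero by finding a pure power of $x_3$ in it comes from
\cite{CGZ}, \cite{BCD} and \cite{AHW}. Cramer's rule is used as in
Saito's criterion for freeness \cite{S}.

\section{Degree reduction and complete intersections}\label{S:division}

This section contains the two facts about division that we need. Put
$T=\C[s,t]$, and for $d\ge0$ let
\[
V_d=\{H\in T:\deg_sH<dm,\ \deg_tH<dn\},\qquad \dim V_d=d^2mn.
\]
We regard forms as elements of $T$ by setting $u=v=1$. This identifies
$R_{dm-1,dn-1}$ with $V_d$. Let $L=\V(uv)\subset\proj{1}\times\proj{1}$
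be the union of the two lines at infinity.

\begin{lem}\label{L:noether}
Let $f,g\in R_{m,n}$ have no common zero on $L$, and let $d\ge2$. If
$A,B\in T$ and $Af+Bg\in V_d$, then there is a $C\in T$ such that $A+Cg$
and $B-Cf$ lie in $V_{d-1}$.
\end{lem}

\begin{proof}
One of the two forms, say $f$, is nonzero at the point $u=v=0$, and so
has leading monomial $s^mt^n$. Divide $B$ by $f$, with quotient $C$, and
replace $(A,B)$ by $(A+Cg,B-Cf)$. Now no monomial of $B$ is divisible by
$s^mt^n$. We claim that $A,B\in V_{d-1}$.

Suppose that $e=\max(\deg_sA,\deg_sB)\ge(d-1)m$, and write
$H_j\in\C[t]$ for the coefficient of $s^j$ in a polynomial $H$. Since
$Af+Bg\in V_d$, its coefficient of $s^{e+m}$ vanishes:
\[
A_ef_m+B_eg_m=0.
\]
The polynomials $f_m$ and $g_m$ are coprime, because a common root would
give a common zero of $f$ and $g$ on the line $u=0$. Hence $f_m$ divides
$B_e$. But $\deg f_m=n$, while $\deg B_e<n$ because $e\ge m$. So $B_e=0$,
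and then $A_e=0$, contrary to the choice of $e$. The degrees in $t$ are
bounded in the same way, using the line $v=0$.
\end{proof}

\begin{lem}\label{L:remainder}
Let $f,g\in R_{m,n}$ have no common zero on $L$. Then $T=V_2+fT+gT$.
\end{lem}

\begin{proof}
Let $K=fT+gT$ and $d\ge2$. By Lemma~\ref{L:noether},
$K\cap V_d=fV_{d-1}+gV_{d-1}$. Every curve in $\proj{1}\times\proj{1}$
meets $L$, so $f$ and $g$ are coprime. As one of them contains the
monomial $s^mt^n$, it follows that $fV_{d-1}\cap gV_{d-1}=fgV_{d-2}$. The
image of $V_d$ in $T/K$ therefore has dimension
\[
\bigl(d^2-2(d-1)^2+(d-2)^2\bigr)mn=2mn,
\]
which does not depend on $d$. These images are nested and their union is
$T/K$, so each of them equals $T/K$.
\end{proof}

\section{The determinantal equation in the presence of base points}
\label{S:main}

In this section we state the hypotheses, construct the moving quadrics,
and prove the theorem. The conditions below are those of
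\cite[Section 4]{AHW}, with the same labels.

\begin{enumerate}
\item[B1:] The forms $a_0,\dots,a_3\in R_{m,n}$ are linearly independent.
\item[B2:] There are finitely many base points, and the sum $k$ of their
Hilbert--Samuel multiplicities is at most $mn$.
\item[B3:] At each base point, $I$ is locally generated by two elements.
\item[B4:] $\dim(R/I)_{2m-1,2n-1}=\deg\V(I)$.
\item[B5:] $\V(a_0,a_1,a_2)=\V(I)$, and $a_3$ lies in the saturation of
$\langle a_0,a_1,a_2\rangle$ with respect to
$\langle s,u\rangle\cap\langle t,v\rangle$.
\item[B6:] The forms $a_0,a_1,a_2$ have no nonzero syzygy with
coefficients in $R_{m-1,n-1}$.
\end{enumerate}

\begin{rem}
We quote two standard facts about multiplicities, both of which are also
used in \cite{AHW} and \cite{BC}. First, when the base locus is finite,
$\deg\phi\cdot\deg S=2mn-k$; see \cite[Proposition 4.4]{F2} and
\cite[Appendix]{C}. Second, the multiplicity of a parameter ideal in a
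Cohen--Macaulay local ring equals its colength \cite[Theorem 17.11]{M}.
Thus, if $\phi$ is generically one-to-one and satisfies B2 and B3, then
\begin{equation}\label{E:degree}
\deg F=2mn-k\qquad\text{and}\qquad \deg\V(I)=k.
\end{equation}
This is our only use of B3. Neither B1 nor the bound $k\le mn$ will be
needed.
\end{rem}

The following proposition is the main step.

\begin{pro}\label{P:quadrics}
Suppose that $\V(I)$ is finite and that B4 and B5 hold. Then every
$b\in R_{m-1,n-1}$ is the coefficient of $x_3^2$ in some moving quadric
that follows $\phi$.
\end{pro}

\begin{proof}
We must show that
\begin{equation}\label{E:goal}
ba_3^2\in\sum_{i=0}^2\sum_{j=0}^3a_ia_jR_{m-1,n-1}.
\end{equation}
We are free to change coordinates on each factor $\proj{1}$, and to make
an invertible linear substitution among $a_0,a_1,a_2$. Choose coordinates
so that no base point lies on $L$. By B5, $[a_0,a_1,a_2]$ is then a
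morphism from the curve $L$ to $\proj{2}$. It misses some point, which we
may take to be $[0,0,1]$. Thus $a_0$ and $a_1$ have no common zero on
$L$, and the lemmas of Section~\ref{S:division} apply to them.

Let $J\subset T$ be the ideal generated by $a_0,\dots,a_3$. Since all
base points are affine, $\dim T/J=\deg\V(I)$. The map $V_2\to T/J$ is
onto by Lemma~\ref{L:remainder}, so $J\cap V_2$ has codimension
$\deg\V(I)$ in $V_2$. By B4, its subspace $I_{2m-1,2n-1}=\sum_ja_jV_1$
has the same codimension. Hence
\begin{equation}\label{E:linear}
J\cap V_2=\sum_{j=0}^3a_jV_1.
\end{equation}

By B5, some power of $uv$ multiplies $a_3$ into
$\langle a_0,a_1,a_2\rangle$, so $a_3\in a_0T+a_1T+a_2T$. Multiplying by
$ba_3$, we get
\[
ba_3^2=B_0a_0+B_1a_1+B_2a_2\qquad\text{with } B_0,B_1,B_2\in J.
\]
Use Lemma~\ref{L:remainder} to write $B_2=B_2'+C_0a_0+C_1a_1$ with
$B_2'\in V_2$ and $C_0,C_1\in T$. Then
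\[
(B_0+C_0a_2)a_0+(B_1+C_1a_2)a_1=ba_3^2-B_2'a_2\in V_3.
\]
By Lemma~\ref{L:noether} there is a $C\in T$ for which
\[
B_0'=B_0+C_0a_2+Ca_1\qquad\text{and}\qquad B_1'=B_1+C_1a_2-Ca_0
\]
lie in $V_2$. Now $ba_3^2=B_0'a_0+B_1'a_1+B_2'a_2$. Each $B_i'$ is
congruent to $B_i$ modulo $J$, and so belongs to $J\cap V_2$. Thus
\eqref{E:linear} gives \eqref{E:goal}.
\end{proof}

We can now prove the theorem of Adkins, Hoffman and Wang
\cite[Theorem 4.15]{AHW}, including their description of the bases of
$\mc{P}$ and $\mc{Q}$.

\begin{thm}\label{T:main}
Suppose that $\phi$ is generically one-to-one and satisfies B1--B6. Then
there are a basis $P_1,\dots,P_k$ of $\mc{P}$ and elements
$Q_{k+1},\dots,Q_{mn}$ of $\mc{Q}$ with the following properties.
\begin{enumerate}
\item If $M$ is the $mn\times mn$ matrix with rows
$P_1,\dots,P_k,Q_{k+1},\dots,Q_{mn}$, then $|M|$ is a nonzero constant
multiple of $F$. That is, $|M|=0$ is the implicit equation of $S$.
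\item The $4k$ products $x_jP_i$, together with $Q_{k+1},\dots,Q_{mn}$,
form a basis of $\mc{Q}$. In particular, $\dim\mc{Q}=mn+3k$.
\end{enumerate}
\end{thm}

\begin{proof}
The space $\mc{P}$ is the kernel of the map
\[
R_{m-1,n-1}^4\to R_{2m-1,2n-1},\qquad
(A_0,\dots,A_3)\mapsto\sum_jA_ja_j.
\]
Both sides have dimension $4mn$, and the cokernel has dimension $k$ by B4
and \eqref{E:degree}. So $\dim\mc{P}=k$. Take any basis $P_1,\dots,P_k$,
and let $b_i$ be the coefficient of $x_3$ in $P_i$. By B6, the forms
$b_1,\dots,b_k$ are linearly independent. Extend them to a basis
$b_1,\dots,b_{mn}$ of $R_{m-1,n-1}$. For $i>k$,
Proposition~\ref{P:quadrics} provides a $Q_i\in\mc{Q}$ in which $x_3^2$
has coefficient $b_i$.

At $(x_0,x_1,x_2,x_3)=(0,0,0,1)$ the rows of $M$ are the coefficient
vectors of $b_1,\dots,b_{mn}$, so $|M|\ne0$. The form $|M|$ has degree
$k+2(mn-k)=2mn-k$, which is $\deg F$ by \eqref{E:degree}, and it is
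divisible by $F$ by \eqref{E:divides}. This proves (1).

Now let $Q\in\mc{Q}$. Since $|M|\neq0$, there is a unique expression
\[
Q=\sum_{i\le k}c_iP_i+\sum_{i>k}c_iQ_i,\qquad c_i\in\C(x_0,\dots,x_3).
\]
By Cramer's rule $c_i=|M_i|/|M|$, where $M_i$ is $M$ with its $i$th row
replaced by $Q$. By \eqref{E:divides} and (1), each $c_i$ is a
polynomial. Comparing degrees, we see that $c_i$ is a linear form for
$i\le k$ and a constant for $i>k$. This proves (2).
\end{proof}

\begin{rem}
Any other basis of $\mc{P}$, and any other moving quadrics satisfying
(2), will serve equally well in (1). Changing these choices multiplies
$M$ on the left by a block triangular matrix whose two diagonal blocks
are constant and invertible.
\end{rem}

\begin{exa}
Let $(m,n)=(2,1)$ and
\[
a_0=s^2t,\qquad a_1=u^2t-s^2v,\qquad a_2=suv,\qquad a_3=sut.
\]
The map is generically one-to-one, since $s=a_0/a_3$ and $t=a_3/a_2$ when
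$u=v=1$. The forms $a_0,a_1$ have no common zero on $L$, and
$J=a_1T+a_2T=sT+tT$, so $k=1$. The space $V_1$ has basis $1,s$, and
$\sum_ja_jV_1$ is spanned by the seven nonconstant monomials of $V_2$.
Hence $\mc{P}$ is spanned by $P_1=sx_3-x_0$, and B1--B6 hold.

Here $b_1=s$, and we take $b_2=1$. From $a_3=ta_2$ we get
$a_3^2=st^2a_2$. The coefficient $st^2$ is not in $V_2$, so we write
$st^2=s^3t+st\,a_1$ and obtain
\[
a_3^2=(s^2t)a_1+(s^3t)a_2=(sa_3)a_1+(sa_0)a_2.
\]
Thus $Q_2=x_3^2-s(x_1x_3+x_0x_2)$, and
\[
M=\begin{bmatrix}-x_0&x_3\\ x_3^2&-x_1x_3-x_0x_2\end{bmatrix},
\qquad |M|=x_0^2x_2+x_0x_1x_3-x_3^3.
\]
This is the equation of $S$, of degree $2mn-k=3$.
\end{exa}

\end{document}
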